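\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rdd}{\mathbb{R}^{d\times d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\sg}{\sigma_{\rm geo}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Space-dependent wells: a short proof]{A short proof of the sharp-interface limit for solid-solid phase transitions with space-dependent wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{49J45, 74N15, 74G65}
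\keywords{Two-gradient theory, moving wells, Gamma-convergence, recovery sequences}

\begin{abstract}
We give a short and self-contained proof of the compactness and $\Gamma$-convergence theorem of Davoli, Deutsch, Friedrich, and Stinson for the energies
\[
E_\eps(u)=\int_\Omega \frac1\eps W(x,\nabla u)+\eps|\nabla^2u|^2\,dx,
\]
where $W(x,\cdot)$ has two rank-one connected wells that vary with $x$. One truncation of a geodesic distance yields both compactness and the lower bound. Recovery sequences are obtained by joining explicit local profiles to a mollification of the limit, with cut-off functions independent of $\eps$. The argument needs no Lipschitz dependence of $\sqrt W$ on $x$, no global foliation by interfaces, and no assumption on the topology of $\Omega$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a prestrained or compositionally graded crystal, the stress-free strains of the phases change from point to point. A basic variational model for two such phases assigns to a deformation $u\colon\Omega\to\R^d$ the energy
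\begin{equation}\label{eq:model}
\int_\Omega\Big(\frac1\eps W(x,\nabla u)+\eps|\nabla^2u|^2\Big)\,dx,
\end{equation}
in which $W(x,\cdot)$ vanishes at two rank-one connected matrices $A(x)$ and $B(x)$. Davoli, Deutsch, Friedrich, and Stinson \cite[Theorem 2.6]{DDFS} determined the limit of \eqref{eq:model} as $\eps\to0$: under a condition that makes one-dimensional transitions optimal, it is a surface energy whose density at $x$ is the geodesic distance between the wells for the weight $2\sqrt{W(x,\cdot)}$. The aim of this paper is to give a simpler proof of their theorem.

We first recall the related work. For constant wells, the laminate structure of stress-free states goes back to Ball and James \cite{BJ}, and the sharp-interface limit is due to Conti, Fonseca, and Leoni \cite{CFL}; see also \cite{Deutsch}, and \cite{CS,DF} for frame-indifferent potentials. First-order energies with moving wells were treated by Bouchitt\'e \cite{Bou} for scalar fields and by Cristoferi and Gravina \cite{CG} for vector fields. Cristoferi, Deutsch, and Pignatelli \cite{CDP} allow much rougher potentials. In their lower bound, the space variable is frozen by an affine change of the target space, under a relative continuity condition on $W$.

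For upper bounds, the closest works besides \cite{DDFS} are those of Conti and De Lellis \cite{CDL} and Poliakovsky \cite{P1,P2,P3}, where recovery sequences for maps with gradient in $BV$ are built from mollifications of the limit. In particular, \cite[Theorem 1.1]{P3} gives an upper bound for general $x$-dependent integrands of class $C^1$, provided that the limit is defined on $\R^d$ with $\nabla u\in BV\cap L^\infty$ and $|D\nabla u|(\partial\Omega)=0$. We borrow from these papers the strategy of mollifying first and improving the result near the jump set, but we use none of their results.

We now compare the two proofs. In \cite{DDFS}, compactness is shown with Young measures, and the lower bound by blow-up and slicing. Both steps rest on a uniform bound for the Euclidean length of almost minimizing curves of a path-dependent geodesic problem. Such a bound is delicate because the weight degenerates at the wells. We stay away from the wells: we take the geodesic distance from $B(x_0)$ for the potential $W(x_0,\cdot)$ and truncate it \emph{at both ends}. The resulting function varies only on a compact set on which $W(x_0,\cdot)>0$. There, continuity alone shows that $W(x,\cdot)/W(x_0,\cdot)$ is close to $1$ for $x$ near $x_0$. The classical argument of \cite{Mod,FT,Baldo} then gives compactness and the sharp lower bound together.

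For the upper bound, the proof in \cite{DDFS} flattens all interfaces by a global diffeomorphism, reduces to finitely many of them, and joins profiles on small cubes across $\eps$-dependent overlaps. Two matching layers and the integration of a curl-free field complete the construction. We use instead that the natural approximations of the limit $u$ all lie within $O(\eps)$ of $u$ in the uniform norm. Since $W$ is quadratic at the wells, they can be joined by \emph{fixed} cut-off functions, whose derivatives cost only $O(\eps)$. We place explicit profiles on finitely many disjoint patches which carry almost all of the interfacial area, and use a mollification everywhere else. The energy of the mollification is controlled by the area that is left over, however the interfaces meet $\partial\Omega$ or accumulate there. Apart from textbook facts on Sobolev and $BV$ functions \cite{AFP}, everything is proved below.

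The paper is organized as follows. Section \ref{sec:main} contains the assumptions and the theorem, and Section \ref{sec:limit} describes the limit deformations. Compactness, the lower bound, and the upper bound are proved in Sections \ref{sec:comp}, \ref{sec:liminf}, and \ref{sec:limsup}. Two elementary lemmas on the geodesic distance are proved in Section \ref{sec:geo}.

Finally, we fix the notation. Matrices and tensors carry the Euclidean norm, $\one_S$ is the indicator function of a set $S$, and $s^+:=\max\{s,0\}$. The jump set of a $BV$ function $w$ is $J_w$. The slope of a locally Lipschitz function $f$ is
\[
\lip f(M):=\limsup_{N\to M}\frac{|f(N)-f(M)|}{|N-M|}.
\]
The parameter $\eps\in(0,1)$ runs through an arbitrary sequence tending to zero. Constants $C$, and those implicit in $O(\eps)$, do not depend on $\eps$.

\section{Setting and main result}\label{sec:main}

\subsection{Assumptions}

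Throughout, $\Omega\subset\R^d$ is a bounded open set with Lipschitz boundary, and $W\colon\overline\Omega\times\Rdd\to[0,\infty)$ is continuous. For a Borel set $S\subset\R^d$ we put
\[
E_\eps[u,S]:=\int_{S\cap\Omega}\Big(\frac1\eps W(x,\nabla u)+\eps|\nabla^2u|^2\Big)\,dx,\qquad E_\eps(u):=E_\eps[u,\Omega].
\]
The following two conditions are always in force.
\begin{enumerate}[label=(H\arabic*),ref={\rm(H\arabic*)}]
\item\label{H1} \emph{(Compatible wells)} $A=\nabla\alpha$ and $B=\nabla\beta$ with $\alpha,\beta\in C^2(\overline\Omega;\R^d)$, and $A-B$ has rank one at every point of $\overline\Omega$. In particular, $\min_{\overline\Omega}|A-B|>0$.
\item\label{H2} \emph{(Quadratic bounds)} For some $C_*\ge1$ and all $(x,M)\in\overline\Omega\times\Rdd$,
\[
C_*^{-1}\dist^2(M,\{A(x),B(x)\})\le W(x,M)\le C_*\dist^2(M,\{A(x),B(x)\}).
\]
\end{enumerate}
One more condition is needed for the upper bound.
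\begin{enumerate}[label=(P),ref={\rm(P)}]
\item\label{P} \emph{(One-dimensional profiles)} If $x\in\Omega$ and $A(x)-B(x)=a\otimes\nu$ with $|\nu|=1$, then
\[
W(x,B(x)+M)\ge W\big(x,B(x)+M\nu\otimes\nu\big)\qquad\text{for all }M\in\Rdd.
\]
\end{enumerate}

\begin{remark}[Comparison with the assumptions of \cite{DDFS}]\label{rem:ass}
Conditions \ref{H1} and \ref{H2} are those of \cite{DDFS}. Parts {\rm(i)} and {\rm(ii)} of hypothesis {\rm(H4)} there require that $A=-B=(\kappa\circ\gamma)\otimes\nabla\gamma$ for a global function $\gamma\in C^3(\R^d)$, and that $W(x,M)\ge W(x,M\nu\otimes\nu)$ for $\nu=\nabla\gamma/|\nabla\gamma|$. They imply \ref{P}, since then $B+M\nu\otimes\nu=(B+M)\nu\otimes\nu$. We do not need the Lipschitz condition {\rm(H3)} on $\sqrt W$, the condition {\rm(H4)(iii)} on the level sets of $\gamma$, or the simple connectedness of $\Omega$.
\end{remark}

\subsection{Main result}

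The space of limit deformations is
\[
X(\Omega):=\big\{u\in H^1(\Omega;\R^d):\ \nabla u\in BV(\Omega;\Rdd),\ \nabla u(x)\in\{A(x),B(x)\}\text{ a.e.}\big\}.
\]

\begin{definition}
For $x\in\Omega$ and $M,N\in\Rdd$ let
\[
d_W(x,M,N):=\inf\int_{-1}^1 2\sqrt{W(x,\Phi)}\,|\Phi'|\,ds,
\]
the infimum being over all $\Phi\in W^{1,1}((-1,1);\Rdd)$ with $\Phi(-1)=M$ and $\Phi(1)=N$. The surface density and the limit energy are
\[
\sg(x):=d_W(x,B(x),A(x)),\qquad E_0(u):=\int_{J_{\nabla u}}\sg\,d\Hd\quad\text{for }u\in X(\Omega).
\]
\end{definition}

We write $\langle u\rangle$ for the mean value of $u$ over $\Omega$. If $\Omega$ is disconnected, the mean is taken on each of its finitely many components. This is necessary for compactness, as the energy does not change when a locally constant function is added to $u$.

\begin{theorem}[Compactness and $\Gamma$-convergence]\label{thm:main}
Assume \ref{H1} and \ref{H2}.
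\begin{enumerate}[label={\rm(\roman*)}]
\item (Compactness). If $u_\eps\in H^2(\Omega;\R^d)$ and $\sup_\eps E_\eps(u_\eps)<\infty$, then a subsequence of $u_\eps-\langle u_\eps\rangle$ converges strongly in $H^1(\Omega;\R^d)$ to some $u\in X(\Omega)$.
\item ($\liminf$-inequality). If $u_\eps\in H^2(\Omega;\R^d)$, $u\in X(\Omega)$, and $\nabla u_\eps\to\nabla u$ in $L^2(\Omega;\Rdd)$, then
\[
E_0(u)\le\liminf_{\eps\to0}E_\eps(u_\eps).
\]
\item ($\limsup$-inequality). If \ref{P} holds as well, then every $u\in X(\Omega)$ is the strong $H^1$-limit of a sequence $u_\eps\in H^2(\Omega;\R^d)$ with
\[
\limsup_{\eps\to0}E_\eps(u_\eps)\le E_0(u).
\]
\end{enumerate}
\end{theorem}

By Remark \ref{rem:ass}, this contains \cite[Theorem 2.6]{DDFS}.

\section{Structure of limit configurations}\label{sec:limit}

A map $u\in H^1(\Omega;\R^d)$ belongs to $X(\Omega)$ if and only if
\begin{equation}\label{eq:chi}
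\nabla u=B+\chi\,(A-B)\qquad\text{for some }\chi\in BV(\Omega;\{0,1\}).
\end{equation}
Indeed, $\chi=(\nabla u-B):(A-B)/|A-B|^2$, and multiplication by functions in $C^1(\overline\Omega)$ preserves $BV$. We call $\chi$ the \emph{phase indicator} of $u$. Since the wells are continuous and distinct, $J_{\nabla u}=J_\chi$. The structure theorem for sets of finite perimeter \cite[Theorems 3.59 and 3.61]{AFP} therefore gives
\begin{equation}\label{eq:Dchi}
|D\chi|=\Hd\mres J_{\nabla u}.
\end{equation}

Near a jump point, $u$ has a single smooth interface. As in \cite[Section 3]{DDFS}, this follows from the argument of \cite{BJ} in curvilinear coordinates.

\begin{lemma}[Local form of an interface]\label{lem:laminate}
Let $u\in X(\Omega)$ and $x_0\in J_{\nabla u}$. There are an open neighborhood $U\subset\Omega$ of $x_0$, a Lipschitz map $\kappa\colon\R\to\R^d$, and $\gamma\in C^2(\overline\Omega)$ with $\gamma(x_0)=0$ and $|\nabla\gamma(x_0)|=1$, such that in $U$
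\[
|\nabla\gamma|\ge\tfrac12,\qquad A-B=\kappa(\gamma)\otimes\nabla\gamma,\qquad \chi=\one_{\{\gamma>0\}}\ \text{ a.e.}
\]
\end{lemma}

\begin{proof}
Choose $i$ with $\nabla(\alpha_i-\beta_i)(x_0)\neq0$, and let $\gamma:=c_1(\alpha_i-\beta_i)+c_2$ with constants such that $\gamma(x_0)=0$ and $|\nabla\gamma(x_0)|=1$. By the inverse function theorem, $\gamma$ is the last component of a $C^2$-diffeomorphism $F$ from a neighborhood $U$ of $x_0$ onto a cube $(-r,r)^d$, with $F(x_0)=0$. For small $r$, we have $|\nabla\gamma|\ge\frac12$ in $U$, and $F$ and $F^{-1}$ have bounded first and second derivatives.

By the rank-one condition, all rows of $\nabla(\alpha-\beta)=A-B$ and of $\nabla(u-\beta)=\chi(A-B)$ are multiples of $\nabla\gamma$ in $U$. Hence, in the coordinates $F$, the maps $\alpha-\beta$ and $u-\beta$ depend only on the last variable:
\[
\alpha-\beta=h\circ\gamma,\qquad u-\beta=k\circ\gamma .
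\]
Here $k$ is Lipschitz, and $\kappa:=h'$ is Lipschitz and nowhere zero on $(-r,r)$. We extend $\kappa$ to a Lipschitz map on $\R$. The identity $k'(\gamma)=\chi\,\kappa(\gamma)$ shows that the $BV$ function $\chi\circ F^{-1}$ also depends only on the last variable. A $\{0,1\}$-valued $BV$ function of one variable has finitely many jumps. After reducing $r$, the function $\chi$ is thus a.e.\ constant on each of $U\cap\{\gamma>0\}$ and $U\cap\{\gamma<0\}$. The two constants differ because $x_0\in J_\chi$. If necessary, replace $\gamma$ by $-\gamma$ and $\kappa(s)$ by $-\kappa(-s)$.
\end{proof}

\section{Compactness}\label{sec:comp}

The next lemma provides a function of $M$ alone which separates the wells at all points of a small ball. It is proved in Section \ref{sec:geo}.

\begin{lemma}[Separating function]\label{lem:sep}
Let $x_0\in\Omega$ and $0<t<\sg(x_0)$. There are an open ball $U\subset\Omega$ centered at $x_0$ and a Lipschitz function $f\colon\Rdd\to[0,1]$ such that, for all $x\in U$ and $M\in\Rdd$,
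\begin{equation}\label{eq:sep}
f(B(x))=0,\qquad f(A(x))=1,\qquad t\lip f(M)\le2\sqrt{W(x,M)}.
\end{equation}
Moreover, $\sg$ is lower semicontinuous and $\inf_\Omega\sg>0$.
\end{lemma}

We use it together with the chain rule inequality
\begin{equation}\label{eq:chain}
|\nabla(f\circ\Phi)|\le\lip f(\Phi)\,|\nabla\Phi|\quad\text{a.e.},
\end{equation}
valid for Lipschitz $f$ and $\Phi\in W^{1,1}$. (On almost every line parallel to a coordinate axis, $\Phi$ and $f\circ\Phi$ are absolutely continuous, and the inequality for that partial derivative holds wherever both are differentiable.) The following statement includes Theorem \ref{thm:main}(i).

\begin{proposition}\label{prop:comp}
Let $\sup_\eps E_\eps(u_\eps)<\infty$. Along a subsequence, $u_\eps-\langle u_\eps\rangle$ converges strongly in $H^1$ to some $u\in X(\Omega)$, and the measures $\mu_\eps:=E_\eps[u_\eps,\cdot\,]$ converge weakly$^*$ in $\Omega$ to a finite measure $\mu$. The phase indicator $\chi$ of $u$ satisfies
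\begin{equation}\label{eq:measure}
t\,|D\chi|\le\mu\quad\text{as measures on the open set }\{\sg>t\},\qquad\text{for every }t>0.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1 (Strong convergence).} Let $\chi_\eps$ be the indicator function of $\{|\nabla u_\eps-A|<|\nabla u_\eps-B|\}$, so that $P_\eps:=B+\chi_\eps(A-B)$ is a well nearest to $\nabla u_\eps$. By \ref{H2},
\begin{equation}\label{eq:near}
\|\nabla u_\eps-P_\eps\|_{L^2(\Omega)}^2\le C_*\,\eps\,E_\eps(u_\eps)\to0 .
\end{equation}
Take $x_0,t,U,f$ as in Lemma \ref{lem:sep} and put $f_\eps:=f(\nabla u_\eps)$. In $U$ we have $f(P_\eps)=\chi_\eps$, so \eqref{eq:near} gives $f_\eps-\chi_\eps\to0$ in $L^2(U)$. By \eqref{eq:sep} and \eqref{eq:chain},
\begin{equation}\label{eq:MM}
t\,|\nabla f_\eps|\le2\sqrt{W(x,\nabla u_\eps)}\,|\nabla^2u_\eps|\le\frac1\eps W(x,\nabla u_\eps)+\eps|\nabla^2u_\eps|^2\quad\text{a.e.\ in }U.
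\end{equation}
Thus $f_\eps$ is bounded in $W^{1,1}(U)$, and $\chi_\eps$ is precompact in $L^1(U)$ by Rellich's theorem. Countably many such balls cover $\Omega$. Along a diagonal subsequence, $\chi_\eps$ therefore converges a.e., hence in $L^2(\Omega)$, to some $\chi\colon\Omega\to\{0,1\}$. By \eqref{eq:near}, $\nabla u_\eps\to B+\chi(A-B)$ in $L^2$. By Poincar\'e's inequality, $u_\eps-\langle u_\eps\rangle$ converges in $H^1$ to a map $u$ with this gradient. Passing to a further subsequence, we also have $\mu_\eps\overset{*}{\rightharpoonup}\mu$.

\emph{Step 2 (Bound on the interfaces).} Again let $x_0,t,U,f$ be as in Lemma \ref{lem:sep}. For $\varphi\in C_c^1(U;\R^d)$, integration by parts and \eqref{eq:MM} give
\[
t\int_U\chi\operatorname{div}\varphi\,dx=\lim_{\eps\to0}\,t\int_Uf_\eps\operatorname{div}\varphi\,dx\le\lim_{\eps\to0}\int_U|\varphi|\,d\mu_\eps=\int_U|\varphi|\,d\mu .
\]
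Hence $\chi\in BV(U)$ and $t|D\chi|\le\mu$ on $U$. For fixed $t$, countably many of these balls cover $\{\sg>t\}$, which proves \eqref{eq:measure}. Choosing $t<\inf_\Omega\sg$, we obtain $\chi\in BV(\Omega)$, that is, $u\in X(\Omega)$.
\end{proof}

\section{The liminf inequality}\label{sec:liminf}

The lower bound follows by optimizing over $t$ in \eqref{eq:measure}.

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
We may assume that the lower limit is finite and, after passing to a subsequence, that it is a limit. We apply Proposition \ref{prop:comp}. The limit map found there has gradient $\nabla u$, so \eqref{eq:measure} holds for the phase indicator $\chi$ of $u$. Let $\omega$ be the density of the absolutely continuous part of $\mu$ with respect to $|D\chi|$. By \eqref{eq:measure}, $\omega\ge t$ holds $|D\chi|$-a.e.\ on $\{\sg>t\}$. Using this for all rational $t>0$, we get $\omega\ge\sg$ at $|D\chi|$-a.e.\ point. In view of \eqref{eq:Dchi},
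\[
E_0(u)=\int_\Omega\sg\,d|D\chi|\le\mu(\Omega)\le\lim_{\eps\to0}E_\eps(u_\eps).\qedhere
\]
\end{proof}

\section{Recovery sequences}\label{sec:limsup}

In this section we fix $u\in X(\Omega)$ with phase indicator $\chi$. Since $\nabla u$ is bounded, we may take $u$ to be locally Lipschitz. We regard $m:=|D\chi|=\Hd\mres J_{\nabla u}$ as a finite measure on $\R^d$ that vanishes outside $\Omega$. In Subsection \ref{sec:glue} we approximate $u$ with energy at most a constant multiple of $m$. In Subsection \ref{sec:sharp} we insert almost optimal profiles.

\subsection{Gluing and mollification}\label{sec:glue}

Errors are measured by the convex functional
\[
Q_\eps[v,S]:=\int_{S\cap\Omega}\Big(\frac1\eps|\nabla v-\nabla u|^2+\eps|\nabla^2v|^2\Big)\,dx .
\]
As $\nabla u$ takes values in the wells, \ref{H2} implies
\begin{equation}\label{eq:EQ}
E_\eps[v,S]\le C_*\,Q_\eps[v,S].
\end{equation}

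\begin{definition}
Let $U\subset\R^d$ be open. A sequence $v_\eps\in H^2(U\cap\Omega;\R^d)$ is \emph{admissible on $U$}, with constant $\Lambda<\infty$, if $\|v_\eps-u\|_{L^\infty(U\cap\Omega)}=O(\eps)$ and
\[
\limsup_{\eps\to0}Q_\eps[v_\eps,K]\le\Lambda\,m(K)\qquad\text{for every compact }K\subset U.
\]
\end{definition}

The next lemma is a form of the fundamental estimate of $\Gamma$-convergence \cite{DM}. Its point is that no derivative of the cut-off functions appears in the conclusion.

\begin{lemma}[Gluing]\label{lem:glue}
For $j=0,\dots,N$, let $v^j_\eps$ be admissible on $U_j$ with constant $\Lambda_j$, and let $\theta_j\in C^\infty(\R^d;[0,1])$ have support $S_j\subset U_j$. If $\sum_j\theta_j=1$ in $\Omega$, then $v_\eps:=\sum_j\theta_jv^j_\eps$ is admissible on $\R^d$, and
\begin{equation}\label{eq:glue}
\limsup_{\eps\to0}Q_\eps[v_\eps,K]\le2\sum_j\Lambda_j\,m(K\cap S_j)\qquad\text{for every compact }K\subset\R^d.
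\end{equation}
\end{lemma}

\begin{proof}
Clearly $v_\eps\in H^2(\Omega;\R^d)$ and $\|v_\eps-u\|_{L^\infty(\Omega)}=O(\eps)$. In $\Omega$ we have $\sum_j\nabla\theta_j=0$ and $\sum_j\nabla^2\theta_j=0$. When applying the product rule, we may therefore replace $v^j_\eps$ by $v^j_\eps-u$ in every term that contains a derivative of $\theta_j$. Since $|v^j_\eps-u|\le C\eps$, this yields
\begin{align*}
|\nabla v_\eps-\nabla u|&\le\sum_j\theta_j|\nabla v^j_\eps-\nabla u|+C\eps,\\
|\nabla^2v_\eps|&\le\sum_j\theta_j|\nabla^2v^j_\eps|+C\sum_j\one_{S_j}|\nabla v^j_\eps-\nabla u|+C\eps .
\end{align*}
We square, use $(\sum_j\theta_jp_j)^2\le\sum_j\theta_jp_j^2$, and integrate to find
\[
Q_\eps[v_\eps,K]\le(2+C\eps^2)\sum_jQ_\eps[v^j_\eps,K\cap S_j]+C\eps .
\]
Letting $\eps\to0$ gives \eqref{eq:glue}.
\end{proof}

\begin{lemma}[Mollification]\label{lem:moll}
There exists a sequence which is admissible on $\R^d$.
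\end{lemma}

\begin{proof}
By Lemma \ref{lem:glue} and a finite partition of unity on $\overline\Omega$, it suffices to find an admissible sequence on a neighborhood of each $x_0\in\overline\Omega$. There are an open neighborhood $U$ of $x_0$ and an open ball $Z\subset\{|z|<1\}$ such that
\begin{equation}\label{eq:cone}
x+sz\in\Omega\qquad\text{for all }x\in U\cap\Omega,\ z\in Z,\ s\in[0,1].
\end{equation}
This is obvious for $x_0\in\Omega$. Near $x_0\in\partial\Omega$, the set $\Omega$ is the region above a Lipschitz graph, and we take for $Z$ a small ball close to the vertex of a narrow upward cone and contained in it. Fix $\rho\in C_c^\infty(Z)$ with $\int\rho\,dz=1$, and define
\[
v_\eps(x):=\int_Z\rho(z)\,u(x+\eps z)\,dz\qquad\text{for }x\in U\cap\Omega .
\]
The maps $u$, $A$, and $B$ are uniformly Lipschitz along the segments in \eqref{eq:cone}. Thus $|v_\eps-u|\le C\eps$, and by \eqref{eq:chi} the increment $I_\eps(x,z):=\nabla u(x+\eps z)-\nabla u(x)$ satisfies
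\[
|I_\eps(x,z)|^2\le C|\chi(x+\eps z)-\chi(x)|+C\eps^2\quad\text{a.e.}
\]
Since $\int\nabla\rho\,dz=0$, we have
\[
\nabla v_\eps-\nabla u=\int_Z\rho(z)\,I_\eps(\cdot,z)\,dz,\qquad \eps\nabla^2v_\eps=-\int_ZI_\eps(\cdot,z)\otimes\nabla\rho(z)\,dz .
\]
In particular $v_\eps\in H^2(U\cap\Omega;\R^d)$. For compact $K\subset U$ and $O_\eps:=\{x\in\Omega:\dist(x,K)<\eps\}$, the Cauchy--Schwarz inequality gives
\[
Q_\eps[v_\eps,K]\le\frac C\eps\int_Z\int_{K\cap\Omega}|\chi(x+\eps z)-\chi(x)|\,dx\,dz+C\eps\le C\,m(O_\eps)+C\eps .
\]
In the last step we used the translation estimate $\int_S|\chi(x+y)-\chi(x)|\,dx\le|y|\,|D\chi|(O)$, which holds whenever the open set $O\subset\Omega$ contains all segments $[x,x+y]$ with $x\in S$. (For smooth functions it follows from the fundamental theorem of calculus, and in general from \cite[Theorem 3.9]{AFP}.) The constant $C$ does not depend on $K$, and $m(O_\eps)\to m(K)$. Hence $v_\eps$ is admissible on $U$.
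\end{proof}

\subsection{Insertion of almost optimal profiles}\label{sec:sharp}

From now on we assume \ref{P}. It enters only through the following classical fact, whose proof is recalled in Section \ref{sec:geo}.

\begin{lemma}[Profiles]\label{lem:profile}
Let $x_0\in\Omega$, $A(x_0)-B(x_0)=a\otimes\nu$ with $|\nu|=1$, and $\delta>0$. There are $L>0$ and a Lipschitz curve $\zeta\colon\R\to\R^d$, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=a$ on $[L,\infty)$, such that
\[
\int_0^L\Big(W\big(x_0,B(x_0)+\zeta\otimes\nu\big)+|\zeta'|^2\Big)\,ds<\sg(x_0)+\delta .
\]
\end{lemma}

\begin{proposition}[Local recovery sequence]\label{prop:local}
For $x_0\in J_{\nabla u}$ and $\delta>0$, there are an open neighborhood $U\subset\Omega$ of $x_0$ and a sequence $v_\eps$, admissible on $U$, such that
\begin{equation}\label{eq:local}
\limsup_{\eps\to0}E_\eps[v_\eps,K]\le\int_K(\sg+\delta)\,dm\qquad\text{for every compact }K\subset U.
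\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1 (Definition of $v_\eps$).} Take $U,\gamma,\kappa$ from Lemma \ref{lem:laminate}, and $L,\zeta$ from Lemma \ref{lem:profile} with $a=\kappa(0)$ and $\nu=\nabla\gamma(x_0)$. In $U$ we set
\[
v_\eps:=u+\eps\,w(\gamma/\eps),\qquad\text{where}\quad w(s):=\int_0^{s^+}(\zeta(\tau)-a)\,d\tau .
\]
As $w$ is bounded, $\|v_\eps-u\|_{L^\infty(U)}=O(\eps)$. Computing separately on $\{\gamma<0\}$ and $\{\gamma>0\}$, we find
\[
\nabla v_\eps=B+\big(\zeta(\gamma/\eps)+\kappa(\gamma^+)-\kappa(0)\big)\otimes\nabla\gamma .
\]
The right-hand side belongs to $W^{1,\infty}(U;\Rdd)$, so $v_\eps\in H^2(U;\R^d)$. On $\{\gamma<0\}$ we have $\nabla v_\eps=\nabla u=B$, and on $\{\gamma>L\eps\}$ we have $\nabla v_\eps=\nabla u=A$. These two regions contribute $O(\eps)$ to both $E_\eps$ and $Q_\eps$. In the layer $T_\eps:=U\cap\{0<\gamma<L\eps\}$ we have, almost everywhere and with uniform errors,
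\begin{equation}\label{eq:layer}
\nabla v_\eps=B+\zeta(\gamma/\eps)\otimes\nabla\gamma+O(\eps),\qquad \eps|\nabla^2v_\eps|=|\zeta'(\gamma/\eps)|\,|\nabla\gamma|^2+O(\eps).
\end{equation}

\emph{Step 2 (Energy in the layer).} Let $G\colon U\times(0,L)\to[0,\infty)$ be bounded, continuous in $x$, and measurable in $s$. For $\varphi\in C_c(U)$, the coarea formula gives
\[
\frac1\eps\int_{T_\eps}\varphi\,G(x,\gamma/\eps)\,dx=\int_0^L\int_{U\cap\{\gamma=\eps s\}}\frac{\varphi\,G(x,s)}{|\nabla\gamma|}\,d\Hd\,ds .
\]
Since $\nabla\gamma\ne0$ in $U$, the integral of a function in $C_c(U)$ over $\{\gamma=\tau\}$ depends continuously on $\tau$. Moreover, $m=\Hd\mres\{\gamma=0\}$ in $U$. We let $\eps\to0$ by dominated convergence, and then let $\varphi$ decrease to $\one_K$ for a compact set $K\subset U$. The result is
\begin{equation}\label{eq:coarea}
\limsup_{\eps\to0}\frac1\eps\int_{K\cap T_\eps}G(x,\gamma/\eps)\,dx\le\int_K\overline G\,dm,\qquad \overline G(x):=\frac1{|\nabla\gamma(x)|}\int_0^LG(x,s)\,ds .
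\end{equation}
By \eqref{eq:layer}, the integrand of $Q_\eps$ is at most $C/\eps$ in $T_\eps$. Thus \eqref{eq:coarea} with $G\equiv1$ shows that $|K\cap T_\eps|=O(\eps)$ and that $v_\eps$ is admissible on $U$. Next, take
\[
G(x,s):=W\big(x,B(x)+\zeta(s)\otimes\nabla\gamma(x)\big)+|\zeta'(s)|^2|\nabla\gamma(x)|^4 .
\]
By \eqref{eq:layer} and the uniform continuity of $W$ on compact sets, the integrand of $E_\eps$ equals $\eps^{-1}(G(x,\gamma/\eps)+o(1))$ uniformly in $T_\eps$. Hence $\limsup_{\eps\to0} E_\eps[v_\eps,K]\le\int_K\overline G\,dm$. Finally, $\overline G(x_0)<\sg(x_0)+\delta$ by the choice of $\zeta$. As $\overline G$ is continuous and $\sg$ is lower semicontinuous, we can shrink $U$ so that $\overline G<\sg+\delta$ in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(iii)}]
By Lemma \ref{lem:moll}, there is a sequence $v^0_\eps$ admissible on $U_0:=\R^d$, with some constant $\Lambda_0$. Having fixed it, we take $\delta>0$.

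\emph{Step 1 (Choice of the cut-off functions).} Countably many neighborhoods $U_1,U_2,\dots$ from Proposition \ref{prop:local} cover $J_{\nabla u}$. Let $v^j_\eps$ and $\Lambda_j$ be the corresponding sequences and constants. The finite measure $m$ is concentrated on the union of the disjoint Borel sets $U_j\setminus\bigcup_{1\le i<j}U_i$, $j\ge1$. By inner regularity, there are finitely many disjoint compact sets $K_j\subset U_j$, $j=1,\dots,N$, with
\[
m\big(\R^d\setminus(K_1\cup\dots\cup K_N)\big)<\delta .
\]
Choose $\theta_j\in C_c^\infty(U_j;[0,1])$ equal to $1$ on an open set $V_j\supset K_j$. We take the supports $S_j$ so close to $K_j$ that they are pairwise disjoint and
\[
\sum_{j=1}^N\Lambda_j\,m(S_j\setminus K_j)<\delta .
\]
With $\theta_0:=1-\sum_{j=1}^N\theta_j$, we define
\[
u_\eps:=\sum_{j=0}^N\theta_j\,v^j_\eps .
\]
By Lemma \ref{lem:glue}, this sequence is admissible on $\R^d$. In particular $Q_\eps[u_\eps,\overline\Omega]$ is bounded, and $u_\eps\to u$ strongly in $H^1(\Omega;\R^d)$.

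\emph{Step 2 (Energy estimate).} On $V_j\subset S_j$ we have $u_\eps=v^j_\eps$. By \eqref{eq:local},
\[
\limsup_{\eps\to0}\sum_{j=1}^NE_\eps[u_\eps,V_j]\le\sum_{j=1}^N\int_{S_j}(\sg+\delta)\,dm\le E_0(u)+\delta\,m(\Omega).
\]
The remaining set $R:=\overline\Omega\setminus\bigcup_{j=1}^NV_j$ is compact, with $m(R)<\delta$ and $R\cap S_j\subset S_j\setminus K_j$ for $j\ge1$. By \eqref{eq:EQ} and \eqref{eq:glue},
\[
\limsup_{\eps\to0}E_\eps[u_\eps,R]\le2C_*\Big(\Lambda_0\,m(R)+\sum_{j=1}^N\Lambda_j\,m(S_j\setminus K_j)\Big)\le2C_*(\Lambda_0+1)\,\delta .
\]
Altogether,
\[
\limsup_{\eps\to0}E_\eps(u_\eps)\le E_0(u)+\big(m(\Omega)+2C_*(\Lambda_0+1)\big)\,\delta .
\]
Since $\Lambda_0$ does not depend on $\delta$, a diagonal sequence as $\delta\to0$ has the required properties.
\end{proof}

\section{Two lemmas on the geodesic distance}\label{sec:geo}

It remains to prove Lemmas \ref{lem:sep} and \ref{lem:profile}. Neither proof needs minimizing geodesics or a uniform bound on the length of curves.

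\begin{proof}[Proof of Lemma \ref{lem:sep}]
\emph{Step 1 (Truncation).} Put $\sigma_0:=\sg(x_0)$ and $g(M):=d_W(x_0,B(x_0),M)$, so that $g(B(x_0))=0$ and $g(A(x_0))=\sigma_0$. Appending a segment to a curve shows that
\[
|g(M)-g(N)|\le2\,|M-N|\max_{[M,N]}\sqrt{W(x_0,\cdot)}.
\]
Thus $g$ is locally Lipschitz with $\lip g\le2\sqrt{W(x_0,\cdot)}$. By \ref{H2}, $W(x_0,\cdot)\ge1$ outside a ball, so $g(M)\to\infty$ as $|M|\to\infty$. Choose $\eta>0$ with $t<\sigma_0-2\eta$, and set
\[
f:=\min\Big\{1,\frac{(g-\eta)^+}{\sigma_0-2\eta}\Big\},\qquad\mathcal K:=\{\eta\le g\le\sigma_0-\eta\}.
\]
The set $\mathcal K$ is compact and contains neither $A(x_0)$ nor $B(x_0)$. The function $f$ is Lipschitz and is locally constant outside $\mathcal K$. It equals $0$ near $B(x_0)$ and $1$ near $A(x_0)$. This gives the two identities in \eqref{eq:sep} for $x$ near $x_0$, as well as the inequality for $M\notin\mathcal K$.

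On $\mathcal K$, the function $W(x_0,\cdot)$ has a positive minimum, and $W(x,\cdot)\to W(x_0,\cdot)$ uniformly as $x\to x_0$. Since $t/(\sigma_0-2\eta)<1$, there is a ball $U$ centered at $x_0$ such that
\[
t\lip f(M)\le\frac{t}{\sigma_0-2\eta}\,2\sqrt{W(x_0,M)}\le2\sqrt{W(x,M)}\qquad\text{for all }x\in U,\ M\in\mathcal K .
\]
This proves \eqref{eq:sep}.

\emph{Step 2 (Properties of $\sg$).} Let $r:=\min_{\overline\Omega}|A-B|$. Every curve from $B(x)$ to $A(x)$ crosses the shell $\{r/4\le|M-B(x)|\le r/2\}$, on which $W(x,\cdot)\ge r^2/(16C_*)$. Hence $\sg\ge r^2/(8\sqrt{C_*})$ in $\Omega$. If $x\in U$ and $\Phi$ is any such curve, then \eqref{eq:sep} and \eqref{eq:chain} give
\[
t=t\int_{-1}^1(f\circ\Phi)'\,ds\le\int_{-1}^12\sqrt{W(x,\Phi)}\,|\Phi'|\,ds .
\]
So $\sg\ge t$ in $U$. As $t<\sg(x_0)$ was arbitrary, $\sg$ is lower semicontinuous at $x_0$.
\end{proof}

The last proof combines the projection argument of \cite[Proposition 5.3]{CFL} with the usual reparametrization \cite{Mod,Baldo}.

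\begin{proof}[Proof of Lemma \ref{lem:profile}]
Write $V(q):=W(x_0,B(x_0)+q\otimes\nu)$ for $q\in\R^d$. Take a curve $\Phi$ from $B(x_0)$ to $A(x_0)$ with $\int_{-1}^12\sqrt{W(x_0,\Phi)}\,|\Phi'|\,ds<\sg(x_0)+\delta$. The curve $p:=(\Phi-B(x_0))\nu$ joins $0$ to $a$. It satisfies $|p'|\le|\Phi'|$ and, by \ref{P}, $V(p)\le W(x_0,\Phi)$. We parametrize $p$ by arc length on an interval $[0,\ell]$. For sufficiently small $\lambda>0$ we then have
\[
\int_0^\ell2\sqrt{V(p(r))+\lambda}\,dr<\sg(x_0)+\delta .
\]
The map $s(r):=\int_0^r(V(p(\tau))+\lambda)^{-1/2}\,d\tau$ is a $C^1$-diffeomorphism of $[0,\ell]$ onto an interval $[0,L]$. Define $\zeta(s(r)):=p(r)$, and extend $\zeta$ by $0$ to the left and by $a$ to the right. Then $\zeta$ is Lipschitz and $|\zeta'|^2=V(\zeta)+\lambda$ a.e.\ in $(0,L)$. Consequently,
\[
\int_0^L\big(V(\zeta)+|\zeta'|^2\big)\,ds\le\int_0^L2\big(V(\zeta)+\lambda\big)\,ds=\int_0^\ell2\sqrt{V(p)+\lambda}\,dr<\sg(x_0)+\delta.\qedhere
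\]
\end{proof}

\end{document}
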